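\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\h}{\hbar}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbK}{{\mathbb K}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\mA}{{\mathfrak A}}
\newcommand{\mB}{{\mathfrak B}}
\newcommand{\mJ}{{\mathfrak J}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newtheorem{defi}{Definition}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{pred}{Proposition}
\newtheorem{lem}{Lemma}
\title{Tomita--Takesaki theory and the modular flow of a Poisson manifold}
\author{Claude}
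\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an arbitrary Poisson manifold with a smooth positive probability density. We quantize it inside a factor of type III, with faithful normal states whose modular automorphism groups at time $t/\h$ converge, in operator norm on observables, to Weinstein's modular flow. We also determine which classical systems arise in this way. A bivector field, a vector field and a probability measure of full support are such a limit if and only if the Jacobi identity and the classical KMS condition hold.
\end{abstract}

\section{Introduction}
A Poisson manifold with a positive density carries a vector field which measures the failure of Hamiltonian flows to preserve the density. A. Weinstein \cite{W} named its flow $\Phi_t$ the modular automorphism group, because it behaves like the Tomita--Takesaki group of a state on a von Neumann algebra. A change of density alters the first group by Hamiltonian diffeomorphisms, and a change of state alters the second by inner automorphisms \cite{C73}. This suggests that the first group is the classical limit of the second. V. Dolgushev \cite{D} proved an algebraic counterpart. For a smooth affine Poisson variety with trivial canonical bundle, the automorphism defining the Van den Bergh dualizing module of the quantization is the exponential of the quantized modular vector field. There $\h$ is formal and no von Neumann algebra is present.

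Here we prove the statement about von Neumann algebras, for every Poisson manifold. Theorem \ref{main} provides quantization maps $T_\h$ with values in the Powers factor and faithful normal states $\varphi_\h$ converging to the given density, such that
$$
\big\|\sigma^{\varphi_\h}_{t/\h}(T_\h f)-T_\h(f\circ\Phi_t)\big\|\longrightarrow 0\qquad(\h\to0).
$$
We make no assumption of regularity, integrability or integrality. The density may be replaced by any probability measure of full support which satisfies the classical KMS condition. Theorem \ref{crit} shows that this condition and the Jacobi identity are also necessary.

Quantization with estimates in operator norm was introduced by Rieffel \cite{R}; see also \cite{La}. It is available for compact quantizable K\"ahler manifolds \cite{BMS} and for a large class of symplectic manifolds \cite{NNP}. H. Li \cite{Li} constructed non-Hermitian strict quantizations of all bivector fields, Poisson or not (see also \cite{CT}). By Theorem \ref{crit}, a construction which does not use the Jacobi identity cannot give our result. Modular theory for formal star products on symplectic manifolds was developed in \cite{BRW}, \cite{Wa}. Classical KMS measures on Poisson manifolds were studied by Drago and Waldmann \cite{DW}. The papers \cite{V}, \cite{DPV} show, for given quantum models, that limits of KMS states satisfy the classical condition. We are concerned with the opposite problem, in which only the classical data are given.

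As in \cite{W} and \cite{D}, we add one variable to make the Poisson structure unimodular. The extended manifold carries closed currents in all even dimensions. We realize them as the Chern character of a projection in an algebra of lattice operators. The coordinates, compressed by this projection, have almost the required commutators away from the walls of a triangulation. This is the mechanism familiar from the quantum Hall effect \cite{BES}. We then remove the walls with the help of a Dirac operator. The quantization of the added variable generates the modular group.

The paper is arranged as follows. Section 2 fixes notation and introduces the algebra of lattice operators. Section 3 treats the classical KMS condition. In Section 4 we state the main theorem and construct the projection with walls. Section 5 contains the converse, and Section 6 the proof of the main theorem. Section 7 comments on the scope of the results. The walls are removed in the Appendix.

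\section{Preliminaries}
Manifolds are smooth, second countable and without boundary. For a bivector field $\pi$ we put $\{f,g\}=\pi(df,dg)$. The algebra of compact operators is $\bbK$, and $\bbT=\bbR/\bbZ$.

For a faithful normal positive functional $\varphi$ on a von Neumann algebra, $\sigma^\varphi_t$ is the modular group and $\cD_\varphi$ is its generator. Thus $\varphi(ab)=\varphi(b\,\sigma^\varphi_{-i}(a))$ for entire $a$. If $\varphi=\Tr(e^{-H}\,\cdot)$, then $\cD_\varphi(a)=i[a,H]$. We need the following perturbation theorem.

\begin{teo}[H. Araki, \cite{A}; see also \cite{BR}, Section 5.4.1]\label{araki}
Let $\Omega$ be the cyclic vector of $\varphi$ and let $k=k^*$ belong to the algebra. There is a vector $\Omega_k$ whose functional $\varphi_k$ is faithful and satisfies
$$
\cD_{\varphi_k}(a)=\cD_\varphi(a)+i[a,k],\qquad \|\varphi_k-\varphi\|\le(e^{\|k\|}-1)\|\varphi\|.
$$
On each ball the map $k\mapsto\Omega_k/\|\Omega\|$ is Lipschitz, with a constant depending only on the radius. For entire $k$, the vector $\Omega_k$ is obtained by applying to $\Omega$ the ordered exponential of $-\sigma^\varphi_{-is}(k)$, $0\le s\le1/2$.
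\end{teo}

We write the Powers factor of type III$_{1/2}$ as $\cR\rtimes_\vartheta\bbZ$, where $\cR$ is a factor of type II$_\infty$ and $\Tr\circ\,\vartheta=2\Tr$ \cite{C73}.

\subsection{Operators of small propagation}
Let $M'$ be a closed manifold and let $\tP=M'\times\bbR$, with coordinate $h$ on the second factor. Let $\tau$ be the translation $h\mapsto h+\log2$. Put $P=\tP/\tau$ and $n=\dim P$. We fix an embedding $x=(x_1,\dots,x_d):P\to\bbR^d$ and use the induced metric. If $f$ is a smooth function on $\tP$ with $\tau$-invariant differential, then $\pa_jf\in C^\infty(P)$ denote the components of its gradient in $\bbR^d$.

Let $\cW$ be the algebra of elements of $B(L^2(\tP))\,\overline{\otimes}\,\cR$ fixed by $\tau\otimes\vartheta$. It is an amplification of $\cR\rtimes_\vartheta\bbZ$, so all its nonzero corners are copies of the Powers factor. An operator supported in a small open subset of $\tP$ has a \emph{periodization} in $\cW$, the sum of its translates. The \emph{rank} of an operator is the trace of its support projection.

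A bounded family $b=(b_L)_{L\ge1}$ in $\cW$ is \emph{controlled} if, for some constant $C$,
\begin{itemize}
\item $1_Ab_L1_B=0$ whenever $\operatorname{dist}(A,B)>C/L$;
\item $\operatorname{rank}(1_Bb_L)\le Ce^{h(z)}$ for every ball $B$ of radius $1/L$ with center $z$.
\end{itemize}
Let $\mA$ be the closure of the controlled families in the $C^*$-algebra of bounded families modulo those which tend to zero as $L\to\infty$. This is a variant of Roe's algebra \cite{Roe}. Eventually $\h=L^{-2}$.

Cut $\tP$ into cells of size $1/L$. A controlled $b_L$ becomes a block matrix with boundedly many nonzero blocks in each row and column. Estimating block by block, we see that $C(P)$ commutes with $\mA$, and that $\alpha_\eta=\Ad e^{iL\eta\cdot x}$ is a strongly continuous action of $\bbR^d$ on $\mA$. Its generators are $\delta_j(b)=(iL[x_j,b_L])$. For controlled $b$ and $f$ as above, Taylor's formula gives
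\begin{equation}\label{chain}
L\|[f,b_L]\|\le C_b\|df\|_\infty,\qquad (iL[f,b_L])=\sum_j\pa_jf\,\delta_j(b)\quad\text{in }\mA .
\end{equation}
The \emph{tangent part} of a $d$-tuple of operators is obtained by applying the orthogonal projection $\bbR^d\to TP$, whose entries lie in $C(P)$. By (\ref{chain}) with $f=x_j$, the tuple $(\delta_jb)$ is tangent.

A \emph{lattice projection} is a family
$$
q_L=\sum_{z\in\Lambda_L}|\phi_z\rangle\langle\phi_z|\otimes q_z\in\cW .
$$
Here $\Lambda_L\subset\tP$ has boundedly many points in each ball of radius $1/L$. The $\phi_z$ are unit vectors with disjoint supports lying within $L^{-2}$ of the sites $z$, and the $q_z\in\cR$ are projections of trace $O(e^{h(z)})$. These data are $\bbZ$-equivariant. We have $\delta_jq=0$.

We use two kinds of $\alpha$-invariant ideals. For closed $\Sigma\subset P$, the ideal $\mJ_\Sigma$ is the closure of the controlled families supported within $O(1/L)$ of $\Sigma$. It is annihilated by $C_0(P\setminus\Sigma)$. For closed $K\subset P$ we have the ideal $C_0(P\setminus K)\mA$, with quotient $\mA_K$.

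\begin{lem}\label{lift}
Let $\mJ$ be one of these ideals. Every projection in $\bbK\otimes\mA$ or $\bbK\otimes\mA/\mJ$ is equivalent to a subprojection of a lattice projection. If the class of a projection $\bar e$ over $\mA/\mJ$ comes from $K_0(\mA)$, then $\bar e$ is equivalent to the image of a projection of $\mA$.
\end{lem}
{\bf Proof.} For controlled $b$, let $r$ be the sum over the cells $B$ of the left supports of $1_Bb_L$. Then $r$ is a controlled projection and $rb=b$. Comparing traces cell by cell in the factor $B(L^2(\tP))\,\overline{\otimes}\,\cR$, we embed any finite direct sum of such projections in a lattice projection. The first claim follows by approximation.

Write a preimage of $[\bar e]$ as $[e_1]-[q]$, with $q$ a lattice projection. After enlarging both terms, $e_1$ is equivalent to $\bar e\oplus q$ modulo $\mJ$. So there is $v\in e_1\mA q$ with $q-v^*v\in\mJ$ and $e_1-vv^*\sim\bar e$ modulo $\mJ$. Delete from $q$ the sites within $C/L$ of $\Sigma$, respectively the sites at distance more than $1/C$ from $K$. The resulting projection $q'$ satisfies $q-q'\in\mJ$, and $\|q'(q-v^*v)q'\|<1$ for large $C$. Hence the range projection of $vq'$ lies in $\mA$. Its complement in $e_1$ is the required projection. $\Box$

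\medskip
For $f\in C(P)$ and controlled $b$ consider
$$
L^{-n}\Tr\big(1_{\{0\le h<\log2\}}\,fe^{-h}\,b_L\big).
$$
Its limit along any ultrafilter at infinity is a trace in $b$. On the corner of a lattice projection this trace is bounded by $C\|b\|\int_P|f|$, so it extends by continuity. If its value $\rho_e(f)$ on a projection $e$ is independent of the ultrafilter, we call $\rho_e$ the \emph{density} of $e$. When $f\mJ=0$, this value depends only on the class of $e$ in $K_0(\mA/\mJ)$.

\subsection{Modules and curvature}\label{mod}
We use connections in the sense of Connes \cite{C80}. Consider $\mA$ or one of the above quotients, possibly tensored with $\bbK$. Smoothness refers to $\alpha$. A \emph{module} $E=(e,a)$ consists of a smooth projection $e$ and a tangent tuple of smooth self-adjoint elements $a_j=ea_je$. The corner of $e$ is denoted by $\End E$.

In a faithful regular covariant representation, $\alpha$ is implemented by commuting self-adjoint operators $\hat x_j$, which commute with $C(P)$. Put $Z_j=e\hat x_je+a_j$. The \emph{curvature} of $E$ is
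\begin{equation}\label{curv}
F_{jk}=i[Z_j,Z_k]=-ie[\delta_je,\delta_ke]e+e(\delta_ja_k-\delta_ka_j)e+i[a_j,a_k].
\end{equation}
A \emph{map} $u:E\to E'$ is a smooth element $u=e'ue$. Then $Z_j'u-uZ_j$ is bounded. Diffeomorphisms of $P$ near the identity lift to $\tP$ and act on $\mA$. By (\ref{chain}) they transport modules, and the curvature transforms as a bivector field.

We shall use three standard facts. First, every projection is equivalent to a smooth one, and equivalent smooth projections are smoothly equivalent. Second, smooth elements of a quotient have smooth lifts \cite{DM}. Third, a dense invariant subspace of differentiable elements is dense in the $C^1$ norm. By the first two, Lemma \ref{lift} applies to modules as well as to projections.

\section{The classical modular flow}
Let $\pi$ be a bivector field and $w$ a vector field on a manifold $M$.

\begin{defi}
A positive Radon measure $\mu$ is a \emph{KMS measure} for $w$ if
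\begin{equation}\label{kms}
\int\{f,g\}\,d\mu=\int g\,w(f)\,d\mu,\qquad f,g\in C_c^\infty(M).
\end{equation}
\end{defi}
The inverse temperature is absorbed in $w$. A smooth positive density $\mu$ is a KMS measure for exactly one vector field $v_\mu$. If $\pi$ is Poisson, $v_\mu$ is the \emph{modular vector field} \cite{W}. We have $v_{e^{-k}\mu}=v_\mu+\{\,\cdot\,,k\}$, and $\pi$ is \emph{unimodular} if $v_\mu=0$ for some $\mu$.

\begin{pred}\label{closed}
Let $\pi$ be Poisson and let $\mu$ be a KMS measure for $w$ of full support. On $M\times\bbR$ put
$$
\theta=\pi+w\wedge\pa_h,\qquad \tilde\mu=e^h\,\mu\otimes dh .
$$
Then $\theta$ is Poisson, and all components $c_k=\theta^k\tilde\mu/k!$ of the current $c=e^\theta\tilde\mu$ are closed.
\end{pred}
{\bf Proof.} As observed in \cite{DW}, the Jacobi identity and (\ref{kms}) give
\begin{align*}
\int g\,w\{f_1,f_2\}\,d\mu&=\int\big(\{f_2,g\}wf_1-\{f_1,g\}wf_2\big)d\mu\\
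&=\int g\big(\{wf_1,f_2\}+\{f_1,wf_2\}\big)d\mu .
\end{align*}
So $w$ preserves $\pi$, and $\theta$ is Poisson. For $a,b\in C_c^\infty(\bbR)$, condition (\ref{kms}) shows that the $\tilde\mu$-integral of the bracket of $f\,a(h)$ and $g\,b(h)$ is
$$
\int\{f,g\}\,d\mu\cdot\int(e^hab)'\,dh=0 .
$$
Hence $c_1$ is closed. The operator $[i_\theta,d]$ commutes with $i_\theta$ because $\theta$ is Poisson. Therefore $i_\theta^k\,d\omega=k\,i_\theta\,d(i_\theta^{k-1}\omega)$ for every $(2k-1)$-form $\omega$, and $c_k$ is closed as well. $\Box$

\medskip\noindent
{\bf Examples.} For $\pi=\sin x\,\pa_x\wedge\pa_y$ on the torus with Lebesgue measure, $v_\mu=\cos x\,\pa_y$. This field moves the zeros of $\pi$, so it is not Hamiltonian. Another example is the weak stable foliation of the geodesic flow of a closed hyperbolic surface, with its leafwise area form. It has no invariant transverse measure, so no probability measure is invariant under all Hamiltonian flows.

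\section{The quantum modular flow}
From now on $\mu$ is a probability measure of full support.

\begin{defi}\label{quant}
A \emph{KMS quantization} of $(\pi,w,\mu)$ consists of von Neumann algebras $\cN_\h$, faithful normal states $\varphi_\h$ and continuous linear maps $T_\h:C_c^\infty(M)\to\cN_\h$, for $0<\h\le1$. We require that $T_\h\bar f=(T_\h f)^*$, that $T_\h f$ lies in the domain of $\cD_{\varphi_\h}$, and that, as $\h\to0$,
\begin{gather}
\|T_\h f\|\to\|f\|_\infty,\qquad\|T_\h f\,T_\h g-T_\h(fg)\|\to0,\label{Q1}\\
\big\|\tfrac i\h[T_\h f,T_\h g]-T_\h\{f,g\}\big\|\to0,\label{Q2}\\
\varphi_\h(T_\h f)\to\textstyle\int f\,d\mu,\label{Q3}\\
\big\|\tfrac1\h\cD_{\varphi_\h}(T_\h f)-T_\h(wf)\big\|\to0,\label{Q4}
\end{gather}
uniformly for $f,g$ in bounded subsets of $C_c^\infty(M)$.
\end{defi}
Conditions (\ref{Q1}) and (\ref{Q2}) are the usual asymptotic axioms of strict quantization. Our main result is the following.

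\begin{teo}\label{main}
Let $(M,\pi)$ be a Poisson manifold and let $\mu$ be a KMS probability measure for $w$ of full support. Then $(\pi,w,\mu)$ has a KMS quantization in which every $\cN_\h$ is the Powers factor of type {\rm III}$_{1/2}$. If $M$ is closed, then $T_\h1=1$. If $\Phi_t$ is the flow of $w$, then
\begin{equation}\label{flow}
\big\|\sigma^{\varphi_\h}_{t/\h}(T_\h f)-T_\h(f\circ\Phi_t)\big\|\to0,
\end{equation}
uniformly on every compact interval around $0$ on which $\Phi_{-t}$ is defined on the support of $f$.

In particular, this holds for every smooth positive probability density $\mu$ and its modular vector field $w=v_\mu$.
\end{teo}
{\bf Remark.} The elements $T_\h f$ and their translates under the modular group generate an invariant subalgebra. By the KMS condition, the modular group of the restricted state is the restricted group. So (\ref{flow}) remains true in this subalgebra.

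\medskip
Theorem \ref{main} is proved in Section \ref{proof}. The rest of this section constructs a module whose curvature is close to $\theta$ outside a polyhedron.

Fix a compact domain $K_0\subset M$ with smooth boundary. By doubling a larger domain, embed a neighborhood of $K_0$ in a closed manifold $M'$. If $M$ is closed, take $K_0=M'=M$. Let $K\subset P$ be the image of $K_0\times\bbR$, and let $K_1$ be a small compact neighborhood of $K$ of the same form. Extend $\theta$ from a neighborhood of $K_1$ to a bivector field on $P$, and put $\theta_{jk}=\theta(dx_j,dx_k)$. Fix also a smooth family $g_s$ of diffeomorphisms of $P$, with $s$ near $0$ in a Euclidean space, such that $g_0=\mathrm{id}$ and all the maps $s\mapsto g_s(z)$ are submersions.

Given a smooth triangulation of $P$, let $\Sigma$ be the union of the $(n-1)$-skeleton and the simplices disjoint from $K_1$. Let $\sigma$ be one of the remaining $n$-simplices, lifted to $\tP$, with affine coordinates $y$. Let $\mB$ be the $C^*$-algebra on $L^2(\bbR^n)$ generated by the operators $g(y)\,a(-i\pa_y)$, where $g\in C(\bbT^n)$ and $a\in C_0(\bbR^n)$. The Bloch transform identifies $\mB$ with $C(\widehat\bbT^n)\otimes\bbK$, where $\widehat\bbT^n$ is the dual torus of $\bbZ^n$.

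Write an element of $\mB$ in the coordinates $Ly$, cut it down to $\sigma$, tensor it with a finite projection $r\in\cR$, and periodize. This defines a homomorphism $\mB\to\mA/\mJ_\Sigma$, under which $\delta_j$ becomes $\sum_k(\pa x_j/\pa y_k)\,i[y_k,\cdot\,]$. The induced map on $K$-theory is additive in $\Tr r$, so we obtain
$$
\iota_\sigma:K^0(\widehat\bbT^n)\otimes\bbR\longrightarrow K_0(\mA/\mJ_\Sigma).
$$

A Hermitian bundle with connection on $\widehat\bbT^n$ is a module over $\mB$, whose operators $Z_k$ are $i$ times the covariant derivatives. For $\theta'$ in a dense subset of $\wedge^2\bbR^n$ there is such a bundle with curvature $\theta'\cdot\mathrm{Id}$: take the direct image of a line bundle of constant curvature on a finite covering torus. We call its image over $\mA/\mJ_\Sigma$ a \emph{layer}. The curvature of the layer is the bivector field $\theta'$ on $\sigma$, constant in the coordinates $y$.

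We identify $K^0(\widehat\bbT^n)\otimes\bbR$ with $\wedge^{\rm ev}\bbR^n$ by the Chern character, rescaled in each degree so that this bundle has class $\operatorname{rank}\cdot\, e^{\theta'}$. Multiplying by $|dy|$, we view classes as constant currents on $\sigma$. Counting the sites $Ly\in\bbZ^n$ shows that a sum of layers of class $c'$ has density $e^{-h}c_0'$.

\begin{pred}\label{walls}
For every $\e>0$ there are a triangulation and a module $E$ over $\mA$ with the following property. Modulo $\mJ_\Sigma$, on each $n$-simplex meeting $K_1$, the module $E$ is a nonzero finite sum of layers with $|\theta'-\theta|\le\e^3$ and $|\pa x/\pa y|\le\e$. On $K_1$ the density of $E$ exists, and it can be made arbitrarily close to $\mu\otimes dh$ in the weak topology.
\end{pred}
{\bf Proof.} \emph{Step 1: convexity.} Let $\theta'$ range over a cube centered at $0$ in $\wedge^2\bbR^n$. The coefficients of $e^{\theta'}$ are Pfaffians. They are linearly independent, and the mean of $e^{\theta'}$ is $1$. Hence no nonzero linear functional is nonnegative on all $e^{\theta'}$ and nonpositive on $1$. So $1$ is interior to the convex cone generated by the $e^{\theta'}$. This interior is unchanged if $\theta'$ is restricted to a dense subset.

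Multiplying by $e^{\theta(z)}$, we obtain $\eta>0$ with the following property for all $z\in P$. Every element of $\wedge^{\rm ev}T_zP$ within $\eta$ of $e^{\theta(z)}$ is a positive combination of elements $e^{\theta'}$, where $|\theta'-\theta(z)|<\e^3/2$ and $\theta'$ lies in any prescribed dense set.

\emph{Step 2: piecewise constant currents.} Average the currents $(g_s)_*c$ against a smooth probability density concentrated near $s=0$. Near $K_1$ we obtain a smooth closed current $\bar c$ with $\tau^*\bar c=2\bar c$. The density $\bar c_0$ is positive, since $\mu$ has full support. At each point, $\bar c/\bar c_0$ is an average of values of $\exp((g_s)_*\theta)$. So we may assume that it is within $\eta/2$ of $e^\theta$.

View $\bar c$ as a differential form with values in the orientation bundle. If $t_u$ is the translation of $h$ by $u$, then
$$
\beta=\int_{-\infty}^0i_{\pa_h}t_u^*\bar c\,du
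$$
converges exponentially, $d\beta=\bar c$ and $\tau^*\beta=2\beta$. In particular $\bar c$ has no component of form degree $0$. Apply a partition of unity to $\beta$. Near $K_1$ we get $\bar c=\sum_{m\in\bbZ}2^{-m}(\tau^m)^*\omega$, where $\omega$ is a finite sum of forms
\begin{equation}\label{term}
df_1\wedge\dots\wedge df_l,\qquad l\ge1,\quad l\equiv n\bmod2 .
\end{equation}
In each term all $f_i$ have compact support in one small oriented chart of $\tP$.

Take a fine regular subdivision of a triangulation of $P$, so that the simplices remain uniformly nondegenerate. Replace each $f_i$ by its piecewise linear interpolant, and perturb the nonzero values at the vertices to rational numbers. The differentials change by a uniformly small amount. Thus $\bar c$ is replaced by a current $c'$ which is constant on each simplex and as close to $\bar c$ as we wish on the simplices meeting $K_1$. On each simplex take for $y$ a large integer multiple of $n$ barycentric coordinates. We may then assume that all $f_i$ have integral linear parts and that $|\pa x/\pa y|\le\e$. If the subdivision is fine enough, Step 1 shows that $c'|_\sigma$ is the class of a sum of layers with $|\theta'-\theta|\le\e^3$ on $\sigma$.

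\emph{Step 3: a global class.} We claim that $\sum_\sigma\iota_\sigma(c'|_\sigma)$ comes from $K_0(\mA)$. It suffices to treat one term (\ref{term}), with $f=(f_1,\dots,f_l)$ now piecewise linear. Let $u$ be the coordinates of its chart. For $g\in C_0((\bbT\setminus0)^l)$, $a\in C_0(\bbR^n)$ and $s\ge1$, consider the operators
\begin{equation}\label{asym}
g(Lf)\;a\big(-i\pa_u/(sL)\big)\otimes r .
\end{equation}
The first factor has compact support in the chart. The second is a norm limit, uniformly in $L$, of operators of propagation $O(1/L)$ whose kernels are constant on cubes of size comparable to $1/L$. So the periodization of (\ref{asym}) defines an element of $\mA$. Since $f$ is Lipschitz, the two factors commute asymptotically as $s\to\infty$, uniformly in $L$. We obtain an asymptotic morphism from $C_0(\bbR^{l+n})$ to $\mA$ (see \cite{C94}). Let $\kappa\in K_0(\mA)$ be the image of the Bott generator.

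The quotient $\mA/\mJ_\Sigma$ is a direct sum over the simplices. On $\sigma$ we have $Lf=A(Ly)+\mathrm{const}$, with $A$ an integer matrix. Represent the constant in $[0,1)^l$ and deform it to $0$. In the coordinates $y$, the argument of $a$ is changed by the Jacobian matrix of the transition, whose entries are central. Since $\sigma$ is contractible, this matrix can be deformed to $\operatorname{diag}(\pm1,1,\dots,1)$. Thus the component of $\kappa$ on $\sigma$ is $\pm\iota_\sigma(\operatorname{ind}(b_A)\otimes\Tr r)$. Here the sign compares the two orientations, $b_A\in K^0(\bbT^n\times\bbR^n)$ is the pull-back of the Bott generator by $A\times\mathrm{id}$, and
$$
\operatorname{ind}:K^0(\bbT^n\times\bbR^n)\to K^0(\widehat\bbT^n)
$$
is induced by $g\otimes a\mapsto g(y)a(-i\pa_y/s)$. This is the analytic index for operators on $\bbT^n$ twisted by the family of flat line bundles.

By the index theorem for families \cite{AS}, the Chern character of $\operatorname{ind}(b_A)$ is, up to sign, the integral over $\bbT^n$ of $df_1\wedge\dots\wedge df_l$ times the Chern character of the Poincar\'e bundle. The corresponding current on $\sigma$ is therefore $\lambda\,df_1\wedge\dots\wedge df_l$, where $\lambda\ne0$ depends only on $l$ and $n$. Choosing $\Tr r=1/|\lambda|$ and replacing $\kappa$ by $-\kappa$ if necessary, we obtain the claim.

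By Lemma \ref{lift} and Section \ref{mod}, the sum of the layers lifts to a module $E$. On $K_1$ its density is $e^{-h}c_0'$, since the skeleton has volume zero. This measure tends weakly to $\mu\otimes dh$ as the approximations in Step 2 are refined. $\Box$

\section{Criterion of quantizability}
Definition \ref{quant} makes sense for any bivector field, and it involves only the first order in $\h$. Nevertheless it forces the Jacobi identity.

\begin{teo}\label{crit}
Let $\pi$ be a bivector field, $w$ a vector field and $\mu$ a probability measure of full support on $M$. The triple $(\pi,w,\mu)$ has a KMS quantization if and only if $\pi$ is Poisson and $\mu$ is a KMS measure for $w$.
\end{teo}
In particular, if the states converge to a smooth positive density, then the only possible limit in (\ref{Q4}) is its modular vector field.

\medskip\noindent
{\bf Proof.} Sufficiency is Theorem \ref{main}. We prove necessity, omitting the index $\h$.

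The function $\tanh(s/2)/s$ and its derivative are square integrable. So it equals $\int k(t)e^{its}dt$ for an integrable function $k$ with $\int k=1/2$. For $A$ in the domain of $\cD_\varphi$ put $A'=\int k(t)\,\sigma^\varphi_t(\cD_\varphi A)\,dt$. Then
\begin{equation}\label{tanh}
i\varphi([A,B])=\varphi(A'B+BA')\qquad\text{for all }B .
\end{equation}
For entire $A$ this follows from the modular condition and the identity $(e^s+1)\tanh(s/2)=e^s-1$. The general case follows by Gaussian smoothing.

Take $A=Tf$. By (\ref{Q4}), applied to $f$ and to $wf$, we have $A'/\h-T(wf)/2\to0$. Hence
\begin{equation}\label{tw}
\tfrac i\h\,\varphi([Tf,B_\h])\to\int g\,w(f)\,d\mu\qquad\text{whenever }\|B_\h-Tg\|\to0 .
\end{equation}
The choice $B_\h=Tg$ gives (\ref{kms}). So the limit in (\ref{tw}) equals $\int\{f,g\}\,d\mu$.

Let $S_m$ be the alternating sum of all products of $m$ arguments. In any associative algebra
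$$
2S_4(A_1,\dots,A_4)=\sum_j(-1)^{j-1}\big[A_j,S_3(A_1,\dots,\widehat{A_j},\dots,A_4)\big].
$$
Also, $S_3(A_1,A_2,A_3)$ is the cyclic sum of $A_1[A_2,A_3]$, and $S_4$ is a sum of six products of two commutators. Put $A_j=Tf_j$, multiply by $(i/\h)^2$ and apply $\varphi$. By (\ref{Q2}) and (\ref{tw}),
$$
4\int\mathrm{Pf}\,d\mu=\sum_j(-1)^{j-1}\int\{f_j,s_j\}\,d\mu .
$$
Here $\mathrm{Pf}$ is the Pfaffian of the matrix $\{f_j,f_k\}$, and $s_j$ is the cyclic sum of $f_a\{f_b,f_c\}$ over the three indices other than $j$.

Expand the right side by the Leibniz rule. The products of two brackets add up to $4\,\mathrm{Pf}$. What remains is
$$
\sum_j(-1)^{j-1}J\big(f_j\,df_1\wedge\dots\widehat{df_j}\dots\wedge df_4\big)=0,
$$
where $J$ is the current obtained by multiplying $\mu$ by the trivector field $[\pi,\pi]$. Taking $f_1=1$ on the supports of the other functions gives $J(df_2\wedge df_3\wedge df_4)=0$. So $J$ is closed, and the four terms of the sum are equal. Hence $J=0$. Since $\mu$ has full support, $[\pi,\pi]=0$. $\Box$

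\medskip
One quantization serves for all smooth densities at once.

\begin{cor}
Let $M$ be closed, let $\mu$ be a smooth positive probability density, and fix a KMS quantization of $(\pi,v_\mu,\mu)$. Let $\mu'=e^{-k}\mu$ be another such density. Then the same maps $T_\h$, with the normalized perturbations of $\varphi_\h$ by $T_\h k$, form a KMS quantization of $(\pi,v_{\mu'},\mu')$. Moreover, $\pi$ is unimodular if and only if there is a real $k\in C^\infty(M)$ such that
$$
\|\cD_{\varphi_\h}(T_\h f)-i[T_\h k,T_\h f]\|=o(\h)\qquad\text{for all }f .
$$
\end{cor}
{\bf Proof.} Condition (\ref{Q4}) for the new states and the last assertion follow from Theorem \ref{araki} and (\ref{Q2}). Let $k_\h$ be the average of $\sigma_t^{\varphi_\h}(T_\h k)$ against a fixed Gaussian. By (\ref{Q4}), $\sigma_z^{\varphi_\h}(k_\h)-T_\h k\to0$ uniformly for $z$ in compact subsets of the plane. By Theorem \ref{araki}, the perturbed vector is $\exp(-T_\h k/2)\,\Omega+o(1)$. Now (\ref{Q1}) and (\ref{Q3}) show that the new states converge to $\mu'$. $\Box$

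\medskip
In this sense the modular class is the classical limit of Connes' homomorphism $\bbR\to\operatorname{Out}(\cN_\h)$.

\section{Proof of Theorem \ref{main}}\label{proof}
Fix $K_0$ and a small $\e>0$. Apply Theorem \ref{remove} of the Appendix to the module of Proposition \ref{walls}, and lift the result by Lemma \ref{lift}. We obtain a module $(e,a)$ over $\mA$, with $e$ under a lattice projection $q$, such that
\begin{equation}\label{good}
\|F_{jk}-\theta_{jk}e\|\le C\e^2\quad\text{in }\mA_K .
\end{equation}
On functions supported in $K$, a positive multiple of $\rho_e$ is as close as we wish to $\mu\otimes dh$.

\emph{The maps.} Approximate $e$ and $a_j$ in the $C^1$ norm by self-adjoint controlled elements of $q\mA q$. Apply holomorphic functional calculus to the first and compress the others. This changes (\ref{curv}) arbitrarily little. So we may assume that, for large $L$, the module is represented by projections $e_L\le q_L$ and self-adjoint elements $a_{j,L}\in e_L\cW e_L$. These families satisfy (\ref{chain}), because (\ref{chain}) passes to products and resolvents. For $f$ with $\tau$-invariant differential put
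$$
T_Lf=e_Lfe_L+\frac1{2L}\sum_je_L\big(\pa_jf\,a_{j,L}+a_{j,L}\,\pa_jf\big)e_L .
$$
Then $T_L1=e_L$ and $T_L\bar f=(T_Lf)^*$. For $f,g\in C^\infty(P)$ we have
$$
\|T_Lf\|\le\|f\|_\infty+O(1/L),\qquad T_Lf\,T_Lg-T_L(fg)=O(1/L).
$$
Next use the identity $[efe,ege]=e\big[[e,f],[e,g]\big]e$. Together with (\ref{chain}) and (\ref{curv}) it gives
\begin{equation}\label{comm}
\big(iL^2[T_Lf,T_Lg]\big)=\sum_{j,k}\pa_jf\,\pa_kg\,F_{jk}\quad\text{in }\mA .
\end{equation}
This also holds for unbounded $g$ with invariant differential, since only commutators with $g$ occur. If $f$ is supported in $K$, then by (\ref{good}) the right side is within $C\e^2\|df\|_\infty\|dg\|_\infty$ of $\theta(df,dg)e$.

\emph{The states.} Choose $V\in C^\infty(P)$ which vanishes on $K$ and is positive elsewhere, and put $h'=h+V$. The operator $H_0=q_Lh'q_L$ is diagonal, with entries $h_z=\langle\phi_z,h'\phi_z\rangle$. On $q_L\cW q_L$ define
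$$
\psi(b)=L^{-n}\sum_{z\in\Lambda_L/\tau}e^{-h_z}\Tr b(z,z),
$$
where $b(z,z')$ are the matrix entries of $b$. The summands are independent of the representatives, since $\tau$ halves $e^{-h_z}$ and $\vartheta$ doubles the trace. The functional $\psi$ is finite, normal and faithful. For matrices with finitely many nonzero entries in each row, the trace property gives $\psi(bb')=\psi(b'e^{-H_0}be^{H_0})$. These matrices form a weakly dense invariant $*$-algebra of entire elements. Hence $\sigma_t^\psi=\Ad e^{-itH_0}$.

Put $H=T_Lh'$. By (\ref{chain}),
$$
H+(q_L-e_L)H_0(q_L-e_L)=H_0+k_L,\qquad k_L\in q_L\cW q_L,\quad\|k_L\|=O(1/L).
$$
The modular group of the perturbed functional $\psi_{k_L}$ fixes $e_L$. Let $\varphi_L$ be the normalized restriction of $\psi_{k_L}$ to the Powers factor $\cN_L=e_L\cW e_L$. Its modular group is $\Ad e^{-itH}$, so
$$
\cD_{\varphi_L}(T_Lf)=i[T_Lf,T_Lh'] .
$$

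Let $f,g$ be functions on $M$ supported in $K_0$, regarded as functions on $P$. Then $\theta(df,dg)=\{f,g\}$ and $\theta(df,dh')=wf$. With $\h=L^{-2}$, formula (\ref{comm}) shows that the errors in (\ref{Q2}) and (\ref{Q4}) have upper limits $O(\e^2)$.

By Theorem \ref{araki}, $\psi_{k_L}(T_Lf)\to\rho_e(f)$. Every limit of the measures defining $\rho_e$ is bounded by a fixed multiple of the volume. So, after multiplying $V$ by a large constant, the contribution of $P\setminus K$ to $\psi_{k_L}(e_L)$ is as small as we please. Thus the upper limit of the error in (\ref{Q3}) can be made arbitrarily small, provided the interior of $K_0$ has measure close to $1$.

\emph{The limit.} All the error terms are linear or bilinear in $f,g$ and bounded for the $C^2$ norm, uniformly in $L$. Hence the estimates are uniform on the unit ball of $C^3$ functions supported in $K_0$. Take domains $K_0^{(m)}$ exhausting $M$. For each $m$ choose the data and a number $L_m$ so that, for $L\ge L_m$, all errors on this ball are at most $1/m$. We may assume that $L_m$ increases to infinity. For $L_m\le\h^{-1/2}<L_{m+1}$ use the $m$-th construction, preceded by multiplication with a cutoff function equal to $1$ on $K_0^{(m)}$. For the remaining $\h$ use the data at $L_1$.

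This gives (\ref{Q2})--(\ref{Q4}), asymptotic multiplicativity, and $\limsup\|T_\h f\|\le\|f\|_\infty$. For every $k$ we have $\varphi_\h\big((T_\h\bar f\,T_\h f)^k\big)\to\int|f|^{2k}d\mu$. Since $\mu$ has full support, $\liminf\|T_\h f\|\ge\|f\|_\infty$. By equicontinuity this convergence is also uniform on bounded sets.

Finally, put $f_s=f\circ\Phi_s$. Then
$$
\sigma^{\varphi_\h}_{t/\h}(T_\h f)-T_\h f_t=\int_0^t\sigma^{\varphi_\h}_{(t-s)/\h}\Big(\tfrac1\h\cD_{\varphi_\h}(T_\h f_s)-T_\h(wf_s)\Big)ds ,
$$
and (\ref{flow}) follows from (\ref{Q4}). $\Box$

\section{Concluding remarks}
Infinite algebras cannot be avoided. Suppose that $M$ is closed, $T_\h1=1$, and the $\cN_\h$ have tracial states along a sequence $\h\to0$. By (\ref{Q1}) and (\ref{Q2}), any limit of these traces is a probability measure invariant under Hamiltonian flows. The second example of Section 3 has no such measure. On the other hand, the particular factor is unimportant. Tensoring with the injective factor of type III$_1$ gives a KMS quantization in that factor.

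Theorem \ref{main} extends to KMS measures of infinite mass, with positive functionals in place of states. One applies it to finite measures $e^{-k}\mu$, where $k$ vanishes on larger and larger compact sets, and takes a diagonal family.

Formula (\ref{tw}) says that, to first order, $\varphi_\h$ is a trace twisted by $f\mapsto f-i\h\,v_\mu f$. Up to the normalization of the parameter, this is the first-order part of the automorphism in Dolgushev's theorem \cite{D}. We do not claim agreement to higher orders, and Hawkins \cite{H} has shown that strict quantizations of higher order can be obstructed. Our construction also depends on choices, and we do not claim continuity in $\h$ at positive values. It would be interesting to treat KMS measures without full support, which occur naturally on $b$-Poisson manifolds \cite{DW}.

\appendix
\section*{Appendix. Removing the walls}
\setcounter{section}{1}\setcounter{equation}{0}
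Here $C$ denotes constants which depend only on the embedding $P\subset\bbR^d$. For a module we write $G=F-\theta e$.

\begin{teo}\label{remove}
Let $\e$ be small and let $E$ be as in Proposition \ref{walls}. There are positive integers $r,I$ with the following property. One can find $g_1,\dots,g_I$ in the family $g_s$, arbitrarily close to the identity, and a module over $\mA_K$ of class $r\sum_i[g_iE]$ with $\|G\|\le C\e^2$.
\end{teo}
The proof uses the stabilization trick of Packer and Raeburn \cite{PR} and the Bott--Dirac operator (see \cite{HKT}). The first gives an infinite module of curvature exactly $\theta$. Away from the walls, the kernel of the second is an almost invariant finite submodule. On the walls this operator has no spectral gap. We create one by coupling to other translates of $E$.

\medskip\noindent
{\bf Proof.} We work over $\mA_K$ in the representation of Section \ref{mod}, and identify a module with the range of its projection. The algebra $C(K)$ commutes with all operators below. A statement holds \emph{over} an open set $O$ if it holds on the range of the spectral projection $1_O$.

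\emph{Step 1: translates.} Put $E_i=g_iE$ and $\Sigma_i=K\cap g_i\Sigma$. For $g_i$ near the identity, $\Sigma_i$ lies in the translated $(n-1)$-skeleton. By Sard's theorem, for generic $g_i$ every point belongs to at most $n$ of the sets $\Sigma_i$. There are constants $C_0,m$, independent of $I$ and of the $g_i$, with the following properties.
\begin{enumerate}
\item[(a)] For $E_i$ we have $\|G\|\le C_0$, and $\|G\|\le C\e^3$ over $K\setminus\Sigma_i$.
\item[(b)] Near any point outside $\Sigma_j$ there is, for every $i$, an isometric map $v:E_i\to E_j^{\oplus m}$ with $\|Zv-vZ\|\le C_0$.
\item[(c)] For $a\in\bbR^d$, near any point outside $\Sigma_j$ there is a unitary map $u_a$ of $E_j$ such that the tangent part of $Zu_a-u_a(Z+a)$ has norm at most $C\e$.
\end{enumerate}
Property (a) holds once $(g_i)_*\theta$ is within $\e^3$ of $\theta$.

For (b), recall that $E$ embeds in a lattice projection. Conversely, a sum of $n+1$ copies of a bundle on $\widehat\bbT^n$ has a trivial line subbundle. So on each simplex a multiple of $E$ contains a lattice projection with sites $Ly\in\bbZ^n$. Translate the first lattice by $g_i$ and the second by $g_j$, and send each site of the first to a nearest site of the second. The displacement is $O(1/L)$ and the multiplicity is bounded, uniformly in $g_i,g_j$. This gives (b).

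For (c), use the translation of the layers by a vector $\nu\in\bbZ^n$. It shifts $Z$ by $dg_j(\pa x/\pa y)\nu$, and these vectors are $C\e$-dense in the tangent space.

\emph{Step 2: stabilization.} For any module $E'$ consider $L^2(\bbR^d,E')$, with variable $\xi$ and momenta $p_j=-i\pa/\pa\xi_j$. Put
$$
X^0=p-\tfrac12\theta\xi,\qquad Y^0=p+\tfrac12\theta\xi,\qquad U=e^{i\xi\cdot Z}.
$$
Then $i[X^0_j,X^0_k]=\theta_{jk}=-i[Y^0_j,Y^0_k]$, and $X^0$ commutes with $Y^0$ and $Z$. Define
$$
X=U^*X^0U,\qquad N=U^*(Y^0-Z)U .
$$
Identities between these operators are understood on compactly supported smooth functions with values in smooth vectors. Let $\beta_\xi=\Ad e^{-i\xi\cdot Z}$. Duhamel's formula gives
$$
\beta_\xi(Z)=Z+\int_0^1\beta_{t\xi}(F)\xi\,dt,\qquad U^*pU=p+\int_0^1\beta_{t\xi}(Z)\,dt .
$$
Therefore
\begin{equation}\label{XN}
X=Z+p+A,\qquad N=p-B,
\end{equation}
where $A=\int_0^1(1-t)\beta_{t\xi}(G)\xi\,dt$ and $B=\int_0^1t\,\beta_{t\xi}(G)\xi\,dt$. These are smooth functions of $\xi$ with values in $\End E'$, of norm at most $C\|G\||\xi|$. We have
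\begin{gather*}
i[X_j,X_k]=\theta_{jk},\qquad[X_j,N_k]=0,\qquad i[N_j,N_k]=\beta_\xi(G_{jk}),\\
i[X_j,\xi_k]=i[N_j,\xi_k]=\delta_{jk}.
\end{gather*}

Let $\bbS=\wedge\,\mathbb C^d$. Choose anticommuting odd self-adjoint involutions $\gamma_j,\gamma'_j$ of $\bbS$ with $-i\sum_j\gamma_j\gamma_j'=2\deg-d$. On $L^2(\bbR^d,\bbS\otimes E')$ put
$$
D=\sum_j\big(\gamma_jN_j+\e^2\gamma'_j\xi_j\big).
$$
This is a Dirac operator on $\bbR^d$ with a locally bounded symmetric potential, so it is essentially self-adjoint. We have $i[X_j,D]=\e^2\gamma'_j$ and
$$
D^2=\sum_j\big(N_j^2+\e^4\xi_j^2\big)+\e^2(2\deg-d)+\sum_{j<k}\gamma_j\gamma_k[N_j,N_k].
$$
By the uncertainty inequality, $N_j^2+\e^4\xi_j^2\ge\e^2$. For $E'=E_i$ we obtain
\begin{gather}
\|Du\|^2\ge\e^2\|u\|^2\quad\text{for odd $u$, over }K\setminus\Sigma_i,\label{gap}\\
\|pu\|^2+\|\xi u\|^2\le C_1\big(\|Du\|^2+\|u\|^2\big)\quad\text{for all }u .\label{apriori}
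\end{gather}
The constant $C_1$ depends on $C_0$ and $\e$, but not on $i$ or $I$.

The resolvent of $D$ lies in $\bbK\otimes\End E'$. Indeed, let $\chi_R(\xi)$ be a standard cutoff at scale $R$, and let $D_R$ be obtained by cutting off $B$ outside the support of $\chi_R$. It is a bounded perturbation of the oscillator with $B=0$, so its resolvent lies in this algebra. By (\ref{apriori}) and $[D,\chi_R]=O(1/R)$,
$$
(D\pm i)^{-1}=\chi_R(D_R\pm i)^{-1}+O(1/R).
$$

Let $\Omega_0$ be the normalized Gaussian $e^{-\e^2|\xi|^2/2}\otimes1$, which spans the kernel of the oscillator. Put $Jv=\Omega_0\otimes v$. Since $\|p\,\Omega_0\|\le C\e$ and $\|\xi\,\Omega_0\|\le C/\e$, formula (\ref{XN}) gives, for $E'=E_j$,
\begin{equation}\label{J}
\|DJ\|\le C\e^2,\qquad\|XJ-JZ\|\le C\e\qquad\text{over }K\setminus\Sigma_j .
\end{equation}

\emph{Step 3: local couplings.} We claim that there is $r$, independent of $I$, with the following property. For all $i,j$, near any point outside $\Sigma_j$, there is a contraction
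$$
S^{ij}:L^2(\bbR^d,\bbS^{\rm odd}\otimes E_i)\to E_j^{\oplus r}
$$
given by a smooth compactly supported kernel, such that the tangent part of $ZS^{ij}-S^{ij}X$ has norm at most $C\e$ and
\begin{equation}\label{low}
\|Du\|^2+\e^2\|S^{ij}u\|^2\ge\tfrac12\e^2\|u\|^2 .
\end{equation}

Take $v$ from (b), and mark operators on $E_j^{\oplus m}$ by a prime. For $b\in\e^{-1}\bbZ^d$ put
$$
V_b=U'^*\,e^{-ib\cdot Z'}\,v\,e^{ib\cdot Y^0}\,U .
$$
This is an isometry and $X'V_b=V_bX$. Explicitly, $(V_bu)(\xi)=W_b(\xi)u(\xi+b)$, where
$$
W_b(\xi)=e^{ib\cdot\theta\xi/2}\,e^{-i\xi\cdot Z'}e^{-ib\cdot Z'}\,v\,e^{i(\xi+b)\cdot Z}.
$$
Each $e^{i\xi\cdot Z}$ is a smooth element times $e^{i\xi\cdot\hat x}$, and the latter factors cancel. So $W_b(\xi)$ is a map of modules, smooth in $\xi$. In its derivative the terms $Z'$ and $Z$ cancel up to commutators. By (a) and (b) this derivative is bounded in terms of $C_0$, $\|\theta\|$, $|b|$ and $|\xi|$.

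Choose a smooth real function $\chi$ supported in $Q=[-1/\e,1/\e]^d$, with $\sum_b\chi(\xi-b)^2=1$ and $|d\chi|\le C\e$. For $a$ in the lattice of Fourier frequencies of $Q$ put
$$
S_{a,b}u=|Q|^{-1/2}\int\chi(\xi)\,e^{-ia\cdot\xi}\,(V_bu)(\xi)\,d\xi .
$$
By Parseval's identity, $\sum_{a,b}\|S_{a,b}u\|^2=\|u\|^2$. By (\ref{XN}), the vectors $(Z'+a)S_{a,b}u-S_{a,b}Xu$ are the Fourier coefficients of $(-i\,d\chi-\chi A')V_bu$. On $Q$ we have $\|A'\|\le C\e^2$. So the sum of the squared norms of these vectors is at most $C\e^2\|u\|^2$.

Keep only the terms with $|b|\le R_1$ and $|a|\le R_2$. The omitted terms contribute at most
$$
\frac{\|\xi u\|^2}{(R_1-\sqrt d/\e)^2}+\frac1{R_2^2}\sum_{|b|\le R_1}\|p\,\chi V_bu\|^2
$$
to Parseval's sum. By (\ref{apriori}) and the bound on the derivative of $W_b$, this is at most $\frac12(\|Du\|^2+\|u\|^2)$ if first $R_1$ and then $R_2$ are large. The choice does not depend on $i,j$ or $I$. The remaining operators $u_aS_{a,b}$, with $u_a$ from (c), form the required map $S^{ij}$. The number $r$ is $m\dim\bbS^{\rm odd}$ times the number of remaining pairs $(a,b)$.

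\emph{Step 4: the spectral gap.} Take $I=(n+1)(n+nr)$ and $E'=\bigoplus_iE_i^{\oplus r}$. Divide the indices into $n+1$ blocks of size $n+nr$.

Every point $z\in K$ has a neighborhood which meets only those $\Sigma_i$ that contain $z$, and over which $S^{ij}$ is defined whenever $z\notin\Sigma_j$. Call the indices $i$ with $z\in\Sigma_i$ \emph{bad} for this neighborhood. There are at most $n$ of them. Since $\dim K\le n$, these neighborhoods have a finite refinement which is divided into $n+1$ families of disjoint open sets. Match the families with the blocks.

For a set $O$ of this cover, at most $nr$ summands of $E'$ have bad indices. Assign to them distinct indices $j$ which are not bad and belong to the block of $O$. Let $S_O$ be given by the maps $S^{ij}$ on these summands and by zero on the others. Choose functions $f_O$ supported in $O$ with $\sum f_O^2=1$, and put
$$
S=\sum_Of_OS_O:\ L^2(\bbR^d,\bbS^{\rm odd}\otimes E')\to E'.
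$$
Two different terms either have disjoint supports in $K$ or take values in different blocks. Hence $\|Su\|^2=\sum_O\|S_Of_Ou\|^2\le\|u\|^2$, and the tangent part of $ZS-SX$ has norm at most $C\e$. Apply (\ref{low}) to the bad summands of $f_Ou$ and (\ref{gap}) to the others. Summing over $O$, we get
$$
\|Du\|^2+\e^2\|Su\|^2\ge\tfrac12\e^2\|u\|^2\qquad\text{for odd }u .
$$

Now consider the odd self-adjoint operator
$$
\widetilde D=D+\e(JS+S^*J^*).
$$
Its resolvent lies in $\bbK\otimes\End E'$. The estimates (\ref{J}) hold on the range of $S$. For odd $u$ it follows that
$$
\|\widetilde Du\|^2\ge\|Du\|^2+\e^2\|Su\|^2-2\e\|u\|\,\|DJSu\|\ge\tfrac14\e^2\|u\|^2 .
$$
The even and odd parts of $\widetilde D^2$ have the same nonzero spectrum. So $0$ is the only possible spectral point of $\widetilde D$ in $(-\e/2,\e/2)$. The kernel is even, and its projection $\Pi$ lies in $\bbK\otimes\End E'$.

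The group $\Ad e^{i\eta\cdot X}$ acts continuously on this algebra, and the resolvent of $\widetilde D$ is differentiable for it. By $\|[X,D]\|\le C\e^2$, by (\ref{J}) and by the estimate for $S$, the tangent part of $[X,\widetilde D]$ has norm at most $C\e^2$. Cauchy's formula on the circle of radius $\e/4$ now gives
\begin{equation}\label{Pi}
\|\text{tangent part of }[X,\Pi]\|\le C\e .
\end{equation}

\emph{Step 5: the module and its class.} Consider the integral operators in $\xi$ whose kernels are smooth, compactly supported, and take values in smooth endomorphisms. They form a dense subalgebra of $\bbK\otimes\End E'$. It is invariant under $\Ad e^{i\eta\cdot X}$, consists of differentiable elements, and is closed under holomorphic functional calculus. So we may replace $\Pi$ by an equivalent projection in this subalgebra, keeping (\ref{Pi}).

By (\ref{XN}) we then have $\Pi X_j\Pi=\Pi\hat x_j\Pi+a'_j$, with $\Pi$ and $a'_j$ smooth. Moreover,
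$$
i[\Pi X_j\Pi,\Pi X_k\Pi]=\theta_{jk}\Pi+i\,\Pi\big[[\Pi,X_j],[\Pi,X_k]\big]\Pi .
$$
Replace $a'$ by its tangent part. By (\ref{curv}), this replaces the curvature by its tangent part in both indices. By (\ref{Pi}), the resulting module has $\|G\|\le C\e^2$.

The class $[\Pi]\in K_0(\mA_K)$ is the index of $\widetilde D$, which is constant along norm resolvent continuous paths. First remove the bounded term $\e(JS+S^*J^*)$. Next increase the coefficient of $\sum\gamma_j'\xi_j$ from $\e^2$ to a large number. The estimate (\ref{apriori}) persists along this path. At its end, $\sum\gamma_jB_j$ is relatively bounded with respect to the oscillator, with bound less than $1$, so we can scale $B$ to $0$. The oscillator has kernel $JE'$. Hence $[\Pi]=[E']=r\sum_i[g_iE]$. $\Box$

\end{document}
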